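\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Full}[1]{\mathcal{P}(#1)^0}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
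\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calV}{\mathcal{V}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The finite basis problem for power semirings]{The finite basis problem for power semirings of finite semigroups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider Dolinka's problem of determining the finite semigroups whose power semirings are finitely based, and prove that it has no algorithmic solution. From an instance of the Post correspondence problem we compute a finite semigroup in which some power is a left zero semigroup. If the instance has no solution, then the nonempty and the full power semiring of this semigroup are both finitely based. If it has a solution, then every variety in the interval between them has infinite axiomatic rank. In particular, the finite semigroups with finitely based power semirings cannot be recursively enumerated. The proof combines a Horn class with separating structures of bounded size, an encoding of such structures in the prefixes of long products, and an analysis of all inequalities valid in the resulting semirings.
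\end{abstract}
\maketitle

\section{Introduction}
An \emph{ai-semiring} is an algebra $(A,+,\cdot)$ in which $+$ is a semilattice operation and $\cdot$ is an associative operation distributing over $+$ from both sides. We write $\Var(A)$ for the variety generated by $A$. An algebra or a variety is \emph{finitely based} if all its identities follow from finitely many of them. It has \emph{infinite axiomatic rank} if every basis of its identities involves unboundedly many variables.

The nonempty subsets of a semigroup $S$ form an ai-semiring $\Pow(S)$ under
\[
 U+V=U\cup V,\qquad UV=\{uv:u\in U,\ v\in V\}.
\]
Adding the empty set gives the \emph{full power semiring} $\Full{S}$. No constants are included in the signature.

Dolinka~\cite[Problem~6.5]{d} asked when the power semiring of a finite semigroup is finitely based. The question was repeated by Jackson, Ren and Zhao~\cite[Problem~7.2]{jrz} and by Yue, Ren and Gao~\cite[Problem~1.1]{yrg}. Nonfinite basis theorems were obtained for nonabelian solvable groups by Gusev and Volkov~\cite{gv}, and for a large class of inverse semigroups by Dolinka, Gusev and Volkov~\cite{dgv}.

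Complete answers are known for some classes. For a finite group $G$, Gao, Ren, Shao and Yue~\cite{grsy} showed that $\Pow(G)$ is finitely based exactly when $|G|\leq2$. Shao and Gao~\cite{sg} proved the same for $\Full{G}$, and showed that for $|G|\geq3$ every variety between $\Var(\Pow(G))$ and $\Var(\Full{G})$ has infinite axiomatic rank. The negative parts of these results now also follow from the theorem that a finite ai-semiring is nonfinitely based whenever its variety contains the three-element semiring $S_7$~\cite{wyw2,ys}. For a nontrivial finite nilpotent semigroup $S$, Wang, Yin and Wang~\cite[Theorem~1.1]{wyw} proved that $\Full{S}$ is finitely based exactly when a certain relational structure has finite duality. Each of these criteria is decidable.

In this paper we show that no decidable criterion covers all finite semigroups. An instance of the \emph{Post correspondence problem} is a pair of homomorphisms $\alpha,\beta:I^+\to\Omega^+$, where $I$ and $\Omega$ are finite alphabets. A \emph{solution} is a word $w\in I^+$ with $\alpha(w)=\beta(w)$. Post~\cite{post} proved that the existence of a solution is undecidable.

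\begin{theorem}\label{thm:main}
There is an algorithm which, given an instance of the Post correspondence problem, constructs an integer $n$ and a finite semigroup $S$ satisfying
\begin{equation}\label{eq:definite}
 x_1\cdots x_n\,y\approx x_1\cdots x_n
\end{equation}
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If the instance has no solution, then $\Pow(S)$ and $\Full{S}$ are finitely based.
\item If the instance has a solution, then every variety $\calV$ with
\[
 \Var(\Pow(S))\subseteq\calV\subseteq\Var(\Full{S})
\]
has infinite axiomatic rank and is nonfinitely based.
\end{enumerate}
\end{theorem}

This settles the algorithmic form of Dolinka's problem under either convention about the empty set.

\begin{corollary}\label{cor:undecidable}
No algorithm decides, from the multiplication table of a finite semigroup $S$, whether $\Full{S}$ is finitely based. The set of tables for which it is finitely based is not recursively enumerable. Both statements also hold for $\Pow(S)$.
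\end{corollary}

Identity~\eqref{eq:definite} says that the products of $n$ elements are left zeros of $S$. If there is only one such product, then $S$ is nilpotent, and the problem for $\Full{S}$ is decidable by~\cite{wyw}. Thus undecidability appears as soon as the zero of a nilpotent semigroup is replaced by a left zero ideal.

McKenzie~\cite{mck} proved that the finite basis problem is undecidable for arbitrary finite algebras. His result does not apply to power semirings, where only $S$ can be chosen and all its subsets must be admitted as values of variables. Our starting point is the connection between power semirings and relational homomorphisms in~\cite{wyw}. That paper also uses auxiliary summands to exclude unwanted assignments. Translations of universal Horn logic into equational logic were developed in another setting by Jackson~\cite{j}, and comparing two words by two reading heads is a classical device~\cite{ros}. We add a third head, which must traverse a whole candidate solution before the other two may advance. As a result, the comparison can be described by finite structures of bounded size. We then store these structures in the left zeros of $S$.

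Section~\ref{sec:prelim} gives two criteria for the finite basis property. Sections~\ref{sec:chains} and~\ref{sec:semigroup} construct the Horn class and the semigroup, and Section~\ref{sec:guards} studies the inequalities of its power semiring. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:further} contains two remarks on its scope.

\section{Preliminaries}\label{sec:prelim}
Fix a countably infinite set $X$ of variables. We identify a term with the finite nonempty set of words of which it is the sum. The set of variables of a term $\bu$ is denoted by $c(\bu)$, and the length of a word $\bw$ by $|\bw|$. A word is \emph{linear} if no variable occurs in it twice. The \emph{inequality} $\bq\preceq\bu$ is the identity $\bq+\bu\approx\bu$. Its lower side $\bq$ will always be a word. Derivations are taken relative to the ai-semiring axioms.

We use three standard facts, recorded in~\cite[Lemmas~2.1--2.3]{sg}. The second is a case of~\cite[Proposition~1.5]{wrz}.

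\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Each identity is equivalent to finitely many inequalities.
\item $\Full{S}\models\bq\preceq\bu$ if and only if the set $\bu'=\{\bw\in\bu:c(\bw)\subseteq c(\bq)\}$ is nonempty and $\Pow(S)\models\bq\preceq\bu'$.
\item For each $k$, the identities of a finite ai-semiring in at most $k$ variables follow from finitely many of them.
\end{enumerate}
\end{lemma}

An assignment $\psi:X\to S$ \emph{separates} $\bq$ from $\bu$ if $\psi(\bq)\ne\psi(\bw)$ for all $\bw\in\bu$.

\begin{lemma}\label{lem:linear}
If some assignment into $S$ separates $\bq$ from $\bu$, then $\bq\preceq\bu$ fails in $\Pow(S)$. The converse holds when $\bq$ is linear.
\end{lemma}
\begin{proof}
For the first assertion, assign singletons. For the second, take an assignment of nonempty subsets and an element that lies in the value of $\bq$ but not in that of $\bu$. Since $\bq$ is linear, this element is obtained by choosing one member of the value of each variable of $\bq$. Complete these choices arbitrarily on the other variables. The resulting assignment separates $\bq$ from $\bu$.
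\end{proof}

For a fixed semigroup $S$, call a word $\bt$ a \emph{$k$-consequence} of a set of words $L$ if $\Pow(S)\models\bt\preceq\bv$ for some nonempty $\bv\subseteq L$ with at most $k$ elements.

\begin{lemma}\label{lem:fb}
Let $S$ be a finite semigroup satisfying~\eqref{eq:definite}. Suppose that there is $k\geq1$ such that the following hold whenever $\Pow(S)\models\bq\preceq\bu$ and $\bq$ is linear.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item If $|\bq|<n$, then $\bq\in\bu$.
\item If $|\bq|=n$ and all words of $\bu$ have length at most $n$, then there are words $\bt_1,\ldots,\bt_l=\bq$ of length $n$ over $c(\bq)\cup c(\bu)$ such that each $\bt_i$ is a $k$-consequence of $\bu\cup\{\bt_1,\ldots,\bt_{i-1}\}$.
\end{enumerate}
Then $\Pow(S)$ and $\Full{S}$ are finitely based.
\end{lemma}
\begin{proof}
Let $T$ be either semiring, and let $\Sigma$ consist of its identities in at most $n(k+1)+2$ variables. By Lemma~\ref{lem:standard}, it suffices to derive from $\Sigma$ each inequality $\bq\preceq\bu$ of $T$.

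For every $x\in c(\bq)$, replace the occurrences of $x$ in $\bq$ by distinct new variables, and replace $x$ in $\bu$ by their sum. The new inequality holds in $T$ and implies the old one. So we may assume that $\bq$ is linear. If $T=\Full{S}$, Lemma~\ref{lem:standard}(ii) also lets us assume $c(\bu)\subseteq c(\bq)$. By (a), we may assume $|\bq|\geq n$.

Let $\overline{\bw}$ be the prefix of $\bw$ of length $\min\{n,|\bw|\}$. Since $\Pow(S)$ satisfies~\eqref{eq:definite}, it satisfies $\overline{\bq}\preceq\overline{\bu}$, and (b) gives a sequence of steps $\bt_i\preceq\bv_i$ leading from $\overline{\bu}$ to $\overline{\bq}$. If $T=\Pow(S)$, these steps and~\eqref{eq:definite} belong to $\Sigma$, and we are done.

Let $T=\Full{S}$ and put $\bp=x_1\cdots x_n$. Then $\Sigma$ contains
\begin{equation}\label{eq:tails}
 \bp y\preceq\bp,\qquad \bp yz\approx\bp zy,\qquad
 \bp y^2\approx\bp y,\qquad \bp x_i\approx\bp\quad(1\leq i\leq n).
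\end{equation}
Modulo these identities, a word of length at least $n$ depends only on its prefix of length $n$ and its set of variables. Put $\bw^*=\bw\bq$ if $|\bw|=n$, and $\bw^*=\bw$ if $|\bw|<n$. Then \eqref{eq:tails} gives $\overline{\bq}^{\,*}\approx\bq$, and $\overline{\bw}^{\,*}\preceq\bw$ for $\bw\in\bu$.

In a step $\bt_i\preceq\bv_i$, append $\by z$ to every word of length $n$, where $\by$ is the product of all variables of the step and $z$ is new. The resulting inequality holds in $\Full{S}$: if one of its variables is empty then so is its lower side, and otherwise the appended factors change no values. Hence it belongs to $\Sigma$. Substituting $\bq$ for $z$ and using~\eqref{eq:tails}, we obtain $\bt_i^*\preceq\bv_i^*$. Induction on $i$ now gives $\bq\preceq\bu$.
\end{proof}

The opposite criterion uses Pol\'ak's syntactic semiring~\cite{pol}; compare the closure quotients in~\cite[Section~2]{wyw}.

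\begin{lemma}\label{lem:nfb}
Let $\calV$ be a finitely based ai-semiring variety containing $\Pow(S)$. There is $k\geq1$ with the following property. Let $Y\subseteq X$, and let $L\subseteq Y^+$ contain all its $k$-consequences in $Y^+$. If $\calV\models\bq\preceq\bu$, $\bq\in Y^+$ and $\bu\subseteq L$, then $\bq\in L$.
\end{lemma}
\begin{proof}
Take a finite basis of inequalities. Let $d$ bound the lengths of its words and the sizes of its upper sides, and put $k=d^{d+1}$. For terms over $Y$, put $\bv\equiv\bv'$ if
\[
 \ba\bv\bb\subseteq L\iff\ba\bv'\bb\subseteq L
 \qquad\text{for all }\ba,\bb\in Y^*.
\]
This is a congruence on the free ai-semiring over $Y$.

Let $\bp\preceq\bv$ be in the basis, let $\sigma$ substitute terms over $Y$ for the variables, and suppose that $\ba\sigma(\bv)\bb\subseteq L$. Each $\bw\in\sigma(\bp)$ lies in $\sigma_0(\bp)$ for a substitution $\sigma_0$ such that every $\sigma_0(x)$ is a nonempty subset of $\sigma(x)$ with at most $d$ elements. The inequality $\ba\bw\bb\preceq\ba\sigma_0(\bv)\bb$ holds in $\Pow(S)$ and has at most $k$ upper words. Hence $\ba\bw\bb\in L$. The quotient by $\equiv$ therefore belongs to $\calV$. It follows that $\bq+\bu\equiv\bu$, and so $\bq\in L$.
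\end{proof}

\section{Chains and bounded separation}\label{sec:chains}
From now on, fix an instance $\alpha,\beta:I^+\to\Omega^+$. We consider finite nonempty structures with unary relations $\In$ and $\Out$, a ternary relation $R$, and a relation $E_\iota$ of arity $|\alpha(\iota)|+|\beta(\iota)|$ for each $\iota\in I$. An \emph{atom} is a relation symbol applied to a tuple. We write an atom of $E_\iota$ as
\[
 E_\iota(x,\bar y,\bar z,x'),\qquad
 |\bar y|=|\alpha(\iota)|-1,\quad|\bar z|=|\beta(\iota)|-1.
\]
Its \emph{upper path} $x,\bar y,x'$ has its edges labelled by the successive letters of $\alpha(\iota)$. Its \emph{lower path} $x,\bar z,x'$ is labelled in the same way by $\beta(\iota)$.

In a given structure, write $x\rightsquigarrow x'$ if $x$ and $x'$ are the first and last entries of a true atom of some $E_\iota$. Say that $x$ \emph{reaches} $x'$ if $(x,x')$ lies in the reflexive transitive closure of $\rightsquigarrow$. Write $y\to_a y'$ if $(y,y')$ is an upper edge labelled $a$ in a true atom, and $z\Rightarrow_a z'$ if $(z,z')$ is such a lower edge. The \emph{upper symbols} of $y$ are the labels of the upper edges leaving $y$, together with a new symbol $\$$ if $\Out(y)$ holds. \emph{Lower symbols} are defined likewise. A pair $(y,z)$ \emph{clashes} if some upper symbol of $y$ differs from some lower symbol of $z$.

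Consider the following conditions.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item If $\In(x)$, $\In(y)$ and $\In(z)$, then $R(x,y,z)$.
\item If $R(x,y,z)$ and $x\rightsquigarrow x'$, then $R(x',y,z)$.
\item If $R(x,y,z)$, $\Out(x)$, $\In(x')$, $y\to_a y'$ and $z\Rightarrow_a z'$, then $R(x',y',z')$.
\item If $R(x,y,z)$ and $\Out(x)$, then $(y,z)$ does not clash.
\item No point satisfies both $\In$ and $\Out$.
\end{enumerate}
Written out, these are finitely many universal Horn clauses. The conclusion of each clause in (H1)--(H3) has three distinct variables, and each clause in (H4) and (H5) forbids a finite set of atoms.

A \emph{chain} is a sequence $x_0\rightsquigarrow\cdots\rightsquigarrow x_m$, where $m\geq0$, with $\In(x_0)$ and $\Out(x_m)$. Let $\calK$ be the class of structures that satisfy (H1)--(H5) and have no chain.

\begin{lemma}[Bounded separation]\label{lem:separation}
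One can compute an integer $\kappa$ with the following property. Every $B\in\calK$ has a homomorphism to some $A\in\calK$ with universe $\{1,\ldots,\kappa\}$. Given one atom that is false in $B$, the homomorphism can be chosen so that the image of this atom is false in $A$.
\end{lemma}
\begin{proof}
For each $b\in B$, record whether $b$ is reached from an $\In$-point, whether it reaches an $\Out$-point, its upper symbols, its lower symbols, and which entries of the given atom are equal to $b$. If the given atom is $R(x_0,y_0,z_0)$, also record whether $b$ reaches $x_0$, the letters $a$ with $b\to_a y_0$, and the letters $a$ with $b\Rightarrow_a z_0$. Let $\kappa$ be a computable bound for the number of possible records, and identify points with the same record.

Let $N$ be the set of triples $(x,y,z)$ satisfying one of the conditions below. The last two are used only if the given atom is $R(x_0,y_0,z_0)$.
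\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=3em]
\item The point $x$ reaches an $\Out$-point, and $(y,z)$ clashes.
\item The point $x$ reaches $x_0$, and $(y,z)=(y_0,z_0)$.
\item An $\In$-point reaches $x_0$, the point $x$ reaches an $\Out$-point, and $y\to_a y_0$ and $z\Rightarrow_a z_0$ for some $a$.
\end{enumerate}
Membership in $N$ depends only on the three records. By (H2)--(H4) and the falsity of the given atom, no triple of $N$ satisfies $R$ in $B$.

Let $A$ be the set of classes. Interpret $\In$, $\Out$ and $E_\iota$ by their images, and let $R$ hold of the triples of classes outside $N$. The quotient map is a homomorphism. The given atom remains false, by (N2) if it is an atom of $R$, and otherwise because its entries form singleton classes. The classes of points reached from $\In$-points include all $\In$-classes, include no $\Out$-class, and form a set closed under $\rightsquigarrow$. Hence $A$ has no chain, and in particular satisfies (H5).

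To check the other clauses, choose representatives witnessing the premises other than $R$. Clause (H1) holds because it holds in $B$, and (H4) follows from (N1). Clause (H2) holds because $(x',y,z)\in N$ and $x\rightsquigarrow x'$ imply $(x,y,z)\in N$. For (H3), suppose that $\Out(x)$, $\In(x')$, $y\to_a y'$, $z\Rightarrow_a z'$ and $(x',y',z')\in N$. Since $B$ has no chain, $x'$ reaches no $\Out$-point. So $(x',y',z')$ satisfies (N2), and then $(x,y,z)$ satisfies (N3), as required.

Thus $A\in\calK$. Add isolated points to make its size exactly $\kappa$.
\end{proof}

Let $\calA$ be the set of members of $\calK$ with universe $\{1,\ldots,\kappa\}$. It is finite, nonempty and computable.

\begin{lemma}\label{lem:post}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If the instance has no solution, then every structure satisfying \textup{(H1)--(H5)} belongs to $\calK$.
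\item If it has a solution, then for every $t\geq1$ there is a structure with a chain all of whose nonempty induced substructures of size at most $t$ belong to $\calK$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), suppose that $x_0,\ldots,x_m$ is a chain. By (H5), $m\geq1$. The atoms along the chain give a word $w\in I^+$, an upper path $y_0,y_1,\ldots$ spelling $\alpha(w)$, and a lower path $z_0,z_1,\ldots$ spelling $\beta(w)$. Both paths run from $x_0$ to $x_m$. Let $e$ be the length of the longest common prefix of $\alpha(w)$ and $\beta(w)$. By (H1)--(H3) and induction, $R(x_m,y_i,z_i)$ holds for $0\leq i\leq e$. Since $\alpha(w)\ne\beta(w)$, the pair $(y_e,z_e)$ clashes, contrary to (H4).

For (ii), let $w$ be a solution. Concatenate one atom $E_\iota$ for each letter $\iota$ of $w^t$, making no identifications except between consecutive endpoints. Let $\In$ hold only at the first point and $\Out$ only at the last, and let $R$ be the least relation satisfying (H1)--(H3). If $R(x,y,z)$ holds, then $y$ and $z$ lie at the same distance from the first point along the upper and the lower path, respectively. These paths spell the same word, so (H4) holds. Clause (H5) is clear. All five conditions pass to induced substructures, and the only chain has more than $t$ points.
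\end{proof}

\section{Tables and the semigroup}\label{sec:semigroup}
Let $s$ be one more than the largest arity, so that $s\geq4$, and put
\[
 r=2s+|I|+5,\qquad n=r+s.
\]
Take distinct letters $\mu_1,\ldots,\mu_r$, called \emph{markers}. The first $2s$ of them form two \emph{zones}
\[
 Z_1=\{\mu_1,\ldots,\mu_s\},\qquad Z_2=\{\mu_{s+1},\ldots,\mu_{2s}\}.
\]
Put $\lambda_1=\mu_{2s+1}$ and $\lambda_2=\mu_{r-1}$. Denote the $|I|+2$ markers between these two by $\lambda_Q$, one for each relation symbol $Q\ne R$.

The alphabet $\Delta$ consists of the markers and the \emph{plain} letters
\[
 (a,c,\nu),\qquad a\in\{1,\ldots,\kappa\}\cup\{\diamond_1,\diamond_2\},
 \quad c\in\{1,2\},\quad 0\leq\nu\leq n^2.
\]
Such a letter is a \emph{point letter} for $a$ if $a\in\{1,\ldots,\kappa\}$, and a \emph{junk letter} otherwise. Let $J_i$ be the set of junk letters with $a=\diamond_i$. The \emph{colour} of $(a,c,\nu)$ is $c$. The markers in $Z_2$ have colour $2$, and all other markers have colour $1$.

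Two kinds of words in $\Delta^s$ have special roles. The \emph{test words} are
\[
 \gamma_p=\mu_p^{s-1}\mu_r\qquad(p\in\Pi),\qquad
 \text{where }\Pi=\{p:\mu_p\notin\{\lambda_1,\lambda_2\}\}.
\]
For $Q\ne R$, a \emph{code} of the atom $Q(a_1,\ldots,a_l)$ is a word $\lambda_Qd_1\cdots d_l\lambda_Q^{s-1-l}$, where each $d_i$ is a point letter for $a_i$. A code of $R(a_1,a_2,a_3)$ is a word of $s$ point letters whose first three are point letters for $a_1,a_2,a_3$.

\begin{definition}\label{def:table}
A \emph{table} is a set $F\subseteq\Delta^s$. Its members are \emph{true} in $F$, and the other words of $\Delta^s$ are \emph{false}. Let $\delta\in\Delta^e$, where $1\leq e<s$. We call $\delta$ \emph{settled} if all its completions to words of length $s$ have the same truth value. We call it \emph{split} if one of the sets $\delta Z_1^{s-e}$, $\delta Z_2^{s-e}$ consists of true words and the other of false words. The table is \emph{balanced} if every such $\delta$ is settled or split.
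\end{definition}

For $A\in\calA$, let $T_A$ consist of the words $d_1\cdots d_s$ satisfying one of the following conditions.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item For some $i\in\{1,2\}$ we have $d_1=\lambda_i$, and either $d_2\in Z_i\cup J_i$, or $d_2$ is a point letter and $d_3$ has colour $i$.
\item We have $d_1\notin\{\lambda_1,\lambda_2\}$, and the word contains a junk letter, or ends in a letter of $Z_1$, or is a test word, or is a code of an atom true in $A$.
\end{enumerate}

A balanced table $F$ is \emph{principal over $A$} if $F\subseteq T_A$ and every word in $T_A\setminus F$ contains a junk letter. A balanced table is \emph{mixed} if it contains some but not all test words. Let $\calF$ be the set of all principal and all mixed tables. Note that a principal table contains every test word.

\begin{lemma}\label{lem:balanced}
The table $T_A$ is balanced, and hence principal. Suppose that a table agrees with $T_A$ on all words without junk letters. If $1\leq|\delta|<s$, and $\delta$ has no junk letter and does not begin with $\lambda_1$ or $\lambda_2$, then $\delta$ is split in this table.
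\end{lemma}
\begin{proof}
For such a $\delta$, the completions by letters of $Z_1$ satisfy (T2). The completions by letters of $Z_2$ do not, since no test word or code ends in $Z_2$. This proves the second assertion.

Now consider the other prefixes in $T_A$. If $\delta$ contains junk and does not begin with $\lambda_1$ or $\lambda_2$, it is settled. If $\delta=\lambda_i$, or $\delta=\lambda_id$ with $d$ a point letter, then the completions by $Z_i$ are true and those by $Z_{3-i}$ are false. Every other prefix beginning with $\lambda_i$ is settled.
\end{proof}

Put $\Gamma=\Delta\times\calF$, and say that the letter $(d,F)$ \emph{lies over} $d$. A word over $\Gamma$ is \emph{long} if its length is at least $n$. A long word is \emph{aligned} if, for some $j\leq r$, its first $r-j+1$ letters lie over $\mu_j,\ldots,\mu_r$. The index $j$ is then determined by the first letter. The \emph{table} of an aligned word is the second coordinate of its letter in position $r-j+1$. Its \emph{window} is the word of $\Delta^s$ lying under the next $s$ letters. An aligned word is \emph{false} if its window is false in its table. All other long words are \emph{true}.

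Define $v\sim w$ on $\Gamma^+$ if $v=w$, or if $v$ and $w$ are long, have the same first $r$ letters, and have the same truth value.

\begin{lemma}\label{lem:semigroup}
The relation $\sim$ is a congruence. The semigroup $S=\Gamma^+/{\sim}$ is finite, satisfies~\eqref{eq:definite}, and can be computed from the instance.
\end{lemma}
\begin{proof}
The class of a long word depends only on its first $n$ letters. This gives right compatibility, and it gives the remaining assertions once left compatibility is known.

Let $v\sim w$ be long and let $d\in\Gamma$. The words $dv$ and $dw$ have the same first $r$ letters. If they are not aligned, both are true. Otherwise they are aligned with the same index $j$ and the same table. If $j=r$, their windows lie under the first $s$ letters of $v$ and $w$, and these agree because $s\leq r$. If $j<r$, then $v$ is aligned with the same table and window as $dv$, and likewise for $w$. In every case $dv\sim dw$.
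\end{proof}

We represent assignments into $S$ by maps $\psi:X\to\Gamma^+$. When $\psi(\bw)$ is long, we say that $\psi$ \emph{makes $\bw$ true} or \emph{false} according to the truth value of $\psi(\bw)$.

\section{Guards, declarations and valid inequalities}\label{sec:guards}
Fix distinct \emph{marker variables} $m_1,\ldots,m_r$ and put $\bm=m_1\cdots m_r$. All other variables are \emph{data variables}. We write $\ell_1,\ell_2,\ell_Q$ for the marker variables corresponding to $\lambda_1,\lambda_2,\lambda_Q$, and put $M_i=\{m_p:\mu_p\in Z_i\}$. A \emph{frame word} is a word of length $n$ beginning with $\bm$. The \emph{guards} are the frame words
\[
 \bg_p=\bm\,m_p^{s-1}m_r\qquad(p\in\Pi),
\]
and $G$ denotes the set of guards.

An assignment $\psi$ is \emph{proper} if each $\psi(m_p)$ is a single letter over $\mu_p$. It is \emph{principal} (over $A$) if, in addition, the second coordinate of $\psi(m_r)$ is a principal table (over $A$). The guards exclude all other assignments.

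\begin{lemma}\label{lem:guards}
Let $\bt$ be a frame word and let $\bv\supseteq G$ be a set of frame words. Any assignment separating $\bt$ from $\bv$ is principal, makes $\bt$ false, and makes all words of $\bv$ true.
\end{lemma}
\begin{proof}
Let $\psi$ be such an assignment. The values of all frame words are long and have the same first $r$ letters. Hence every word of $\bv$ receives the truth value opposite to that of $\bt$. In particular, the values are aligned, with a common index $j$ and table $F$. The number of letters of $\psi(\bm)$ following its prefix over $\mu_j\cdots\mu_r$ is
\[
 e=(|\psi(\bm)|-r)+(j-1)\geq0.
\]
If $e\geq s$, all the windows coincide, which is impossible.

Suppose that $1\leq e<s$. The windows then share a prefix $\delta$ of length $e$. Within $\psi(\bm)$, the factor $\psi(m_p)$ occupies positions between $p$ and $p+|\psi(\bm)|-r$. For $p\in\{1,s+1\}$, its letters therefore lie over markers $\mu_b$ with $p\leq b\leq p+e$. Thus the windows of $\psi(\bg_1)$ and $\psi(\bg_{s+1})$ lie in $\delta Z_1^{s-e}$ and $\delta Z_2^{s-e}$, respectively. Since $F$ is balanced, one of them has the same truth value as the window of $\psi(\bt)$. This is again impossible.

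Hence $e=0$, which means that $\psi$ is proper. The windows of the guards are the test words, and they all have the same truth value. So $F$ is principal and this value is true.
\end{proof}

A \emph{declaration} of a data variable $y$ is a pair of frame words beginning with $\bm\ell_1y$ and $\bm\ell_2y$, respectively. The remaining variables of the two words are arbitrary. \emph{Code words} of atoms on data variables are defined by analogy with codes. For $Q\ne R$, the code word of $Q(y_1,\ldots,y_l)$ is $\bm\ell_Qy_1\cdots y_l\ell_Q^{s-1-l}$. The code words of $R(y_1,y_2,y_3)$ are the words $\bm y_1\cdots y_s$ with arbitrary data variables $y_4,\ldots,y_s$.

\begin{lemma}\label{lem:declaration}
Let $\psi$ be principal over $A$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If $\psi$ makes a declaration of $y$ true, then $\psi(y)$ is a single letter over a point letter. If it also makes true a frame word beginning with $\bm\ell_iyy'$, then the first letter of $\psi(y')$ lies over a letter of colour $i$.
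\item If $\psi$ sends the data variables of a code word to single letters over point letters, then it makes this word true exactly when the corresponding atom holds in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the two windows of the declaration satisfy (T1), one with $i=1$ and one with $i=2$. The sets $Z_1\cup J_1$ and $Z_2\cup J_2$ are disjoint and contain no point letters, so $\psi(y)$ begins over a point letter. The third letters of the two windows then have different colours, which forces $|\psi(y)|=1$. The assertion about $y'$ follows from (T1).

In (ii), the window is a code. It has no junk letter, does not end in $Z_1$, and is not a test word, so the assertion follows from (T2).
\end{proof}

\begin{lemma}\label{lem:rules}
Consider an instance, on data variables, of a clause in \textup{(H1)--(H3)} or of the trivial clause with premise and conclusion $R(x,y,z)$. Let $\bt$ be a code word of its conclusion. Let $\bv$ consist of $G$, a code word of each premise, and a declaration of each data variable occurring in these code words or in $\bt$. Then $\Pow(S)\models\bt\preceq\bv$.
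\end{lemma}
\begin{proof}
First take the clause itself, with its variables distinct, and fill all arbitrary positions in code words and declarations with distinct new data variables. Then $\bt$ is linear. By Lemma~\ref{lem:declaration}, a principal assignment making $\bv$ true satisfies the premises of the clause in some $A\in\calA$, and hence makes $\bt$ true. Lemmas~\ref{lem:guards} and~\ref{lem:linear} give the inequality. The general case is a substitution instance of this one.
\end{proof}

The next lemma deals with inequalities in which a guard is absent. This is the purpose of the mixed tables.

\begin{lemma}[Missing guard]\label{lem:missing}
Let $\bq$ be a linear frame word, and let $\bu$ be a set of words of length at most $n$ with $G\not\subseteq\bu$. If $\Pow(S)\models\bq\preceq\bu$, then $\bq$ is an $(n+1)^{n+1}$-consequence of $\bu$.
\end{lemma}
\begin{proof}
Put $Y=c(\bq)$. Call two words \emph{similar} if they become equal when all variables outside $Y$ are replaced by one symbol. Let $\bu_0$ contain one word from each similarity class of $\bu$, so that $|\bu_0|\leq(n+1)^{n+1}$. Suppose that $\psi$ separates $\bq$ from $\bu_0$. By Lemma~\ref{lem:linear}, it suffices to construct an assignment $\theta$ separating $\bq$ from $\bu$. We may assume that $|\psi(y)|\leq n$ for all $y$.

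For $y\in Y$, obtain $\theta(y)$ by changing the letters of $\psi(y)$ as follows. Since $\bq$ is linear, the positions of the words $\psi(y)$ together are the positions of $\psi(\bq)$. If $\psi(\bq)$ is aligned, the positions of its prefix over $\mu_j\cdots\mu_r$ keep their markers. All other positions receive pairwise distinct plain letters. Every variable outside $Y$ receives one further plain letter $*$. There are enough plain letters, because $\psi(\bq)$ has at most $n^2$ positions. All letters are given the same second coordinate $F'\in\calF$, chosen below.

Similar words have the same value under $\theta$, so it suffices to separate $\bq$ from $\bu_0$. Each letter used, other than $*$, identifies one position of $\psi(\bq)$. Also $|\theta(\bw)|\leq|\psi(\bw)|$ for every word $\bw$. Consequently:
\begin{equation}\label{eq:prefix}
 \parbox{0.82\textwidth}{if $\theta(\bw)$ is long and has the same first $r$ letters as $\theta(\bq)$, then $\psi(\bw)$ is long and has the same first $r$ letters as $\psi(\bq)$.}
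\end{equation}
If $\psi(\bq)$ is not aligned, the conclusion of~\eqref{eq:prefix} gives $\psi(\bw)\sim\psi(\bq)$, so any $F'$ will do. Assume therefore that $\psi(\bq)$ is aligned, with index $j$, table $F$ and truth value $b$.

We claim that there is $p\in\Pi$ such that, for $\bw\in\bu\cup\{\bq\}$ satisfying the hypothesis of~\eqref{eq:prefix}, the window of $\theta(\bw)$ is never $\gamma_p$. If $\psi$ is proper, choose $p$ with $\bg_p\notin\bu$; among words of length at most $n$, only $\bg_p$ gives this window. If $\psi$ is not proper, we find $p\in\Pi$ such that no value of $\theta$ has a factor over $\mu_p\mu_p$. When $j>1$, take $p=1$. When $j=1$, let $i$ be least with $|\psi(m_i)|\geq2$. Then $\mu_i$ is always followed by a different letter, so we may take $p=i$ if $i\in\Pi$. If $i\notin\Pi$, then $i<r$ and $i+1\in\Pi$. In that case $\mu_{i+1}$ is always preceded by $\mu_i$, and we take $p=i+1$.

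Let $\pi:\Delta\to\Delta$ fix the markers and send each plain letter placed in a position of $\psi(\bq)$ to the letter of $\Delta$ originally under that position. Define $F'$ by the following rules.
\begin{itemize}[leftmargin=2em]
\item A word without $*$ has the truth value of its $\pi$-image in $F$, except that $\gamma_p$ is made false if $F$ is principal.
\item A word $\delta{*}\eta$, where $\delta$ does not contain $*$, has value $b$ if $\delta$ is nonempty and all completions of $\pi(\delta)$ have value $b$ in $F$. Otherwise it has the opposite value.
\end{itemize}
Then $F'$ contains some but not all test words. We check that it is balanced. A prefix containing $*$ is settled. Let $\delta$ be a prefix without $*$. If $\pi(\delta)$ is split in $F$, then $\delta$ is split in $F'$, because $\pi$ fixes the zones and $\gamma_p$ does not end in a zone. If $\pi(\delta)$ is settled in $F$, then $\delta$ is settled in $F'$ with the same value. The exception does not affect this case, since by Lemma~\ref{lem:balanced} all nonempty proper prefixes of $\gamma_p$ are split in a principal table. Thus $F'$ is mixed.

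By the first rule and the choice of $p$, the word $\theta(\bq)$ has truth value $b$. Suppose that $\theta(\bw)\sim\theta(\bq)$ for some $\bw\in\bu_0$. The window of $\theta(\bw)$ has value $b$ in $F'$ and is not $\gamma_p$. No $*$ precedes this window, and up to its first $*$ it is mapped by $\pi$ to the corresponding part of the window of $\psi(\bw)$. Under either rule, it follows that the latter window has value $b$ in $F$. Together with~\eqref{eq:prefix}, this gives $\psi(\bw)\sim\psi(\bq)$, a contradiction.
\end{proof}

\section{Derivations and the main theorem}\label{sec:main}

\begin{proposition}\label{prop:fb}
If the instance has no solution, then $\Pow(S)$ and $\Full{S}$ are finitely based.
\end{proposition}
\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:fb}. Let $\Pow(S)\models\bq\preceq\bu$, where $\bq$ is linear. If $|\bq|<n$, assign distinct letters of $\Gamma$ to the variables of $\bq$ and one further letter to all other variables. Only $\bq$ itself has the same value as $\bq$, so $\bq\in\bu$. This proves (a).

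For (b), rename the variables so that $\bq=\bm x_1\cdots x_s$, and assume that the words of $\bu$ have length at most $n$. Below, a \emph{step} is a $k$-consequence for some $k$ that depends only on the instance. By Lemma~\ref{lem:missing}, we may assume that $G\subseteq\bu$. We may also assume that $\bq\notin\bu$. A data variable is \emph{declared} if $\bu$ contains a declaration of it. A variable $y'$ \emph{needs colour $i$} if $\bu$ contains a frame word beginning with $\bm\ell_iyy'$ for some declared $y$.

\smallskip\noindent\emph{Immediate cases.} Consider the following situations.
\begin{enumerate}[label=\textup{(O\arabic*)},leftmargin=3em]
\item The set $\bu$ contains a frame word beginning with $\bm\ell_im_p$, where $m_p\notin M_i$.
\item Some variable needs both colours, or some $m_p$ needs a colour different from that of $\mu_p$.
\item The set $\bu$ contains a frame word $\bm y_1\cdots y_s$, all of whose data variables are declared, such that $y_1\notin\{\ell_1,\ell_2\}$, $y_s\notin M_1$, and the word is neither a guard nor a code word.
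\item For some $e$ with $1\leq e<s$, the set $\bu$ contains words $\bm x_1\cdots x_e\bz_1$ and $\bm x_1\cdots x_e\bz_2$ with $\bz_i\in M_i^{s-e}$.
\end{enumerate}
In each situation, let $\bv$ consist of $G$, the one or two words witnessing it, and declarations of the declared variables in these words. In (O1)--(O3), no principal assignment makes all of $\bv$ true, by (T1), (T2) and Lemma~\ref{lem:declaration}. In (O4), a principal assignment $\psi$ gives one of the two displayed words the same truth value as $\bq$. This is clear if $|\psi(x_1\cdots x_e)|\geq s$, and otherwise it holds because the table is balanced. By Lemmas~\ref{lem:guards} and~\ref{lem:linear}, in all four situations $\bq$ is obtained in one step. We assume from now on that none of them occurs.

\smallskip\noindent\emph{Closing under the clauses.} Let the universe of $B$ consist of the declared variables and one extra isolated point. Let an atom hold in $B$ if $\bu$ contains a code word of it in which all data variables are declared. Enlarge $R$ by applying (H1)--(H3) as long as possible, and call the result $B'$. By Lemma~\ref{lem:rules}, each added atom $R(y_1,y_2,y_3)$ has the code word $\bm y_1y_2y_3^{s-2}$ obtainable in one step from $\bu$ and the code words obtained earlier.

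Suppose that $B'$ violates (H4) or (H5). Take $G$, code words of the offending atoms, and declarations of their data variables. By Lemma~\ref{lem:declaration}, no principal assignment makes all these words true, so $\bq$ is obtained in one more step. If all of $x_1,\ldots,x_s$ are declared and $R(x_1,x_2,x_3)$ holds in $B'$, then $\bq$ is obtained in one more step by the trivial clause in Lemma~\ref{lem:rules}. To finish the proof, we show that in every remaining case some assignment separates $\bq$ from $\bu$.

\smallskip\noindent\emph{Separation.} By Lemma~\ref{lem:post}(i), $B'\in\calK$. Lemma~\ref{lem:separation} gives a homomorphism $f:B'\to A$ with $A\in\calA$. If all $x_e$ are declared, choose $f$ so that $R(f(x_1),f(x_2),f(x_3))$ is false.

For a data variable $y$, let $\chi(y)$ be the colour it needs, or $1$ if it needs none. Put $\nu(x_e)=e$, and $\nu(y)=0$ for all other data variables. For undeclared $y$, choose $i(y)\in\{1,2\}$ such that no frame word of $\bu$ begins with $\bm\ell_{3-i(y)}y$. Let $\theta$ assign to each variable a single letter, with first coordinate
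\[
 m_p\mapsto\mu_p,\qquad
 y\mapsto
 \begin{cases}
 (f(y),\chi(y),\nu(y))&\text{if $y$ is declared},\\
 (\diamond_{i(y)},\chi(y),\nu(y))&\text{if $y$ is undeclared},
 \end{cases}
\]
and with a common second coordinate $F\in\calF$ to be chosen. Only a frame word of $\bu$ can have a value equivalent to $\theta(\bq)$.

The window of each frame word of $\bu$ lies in $T_A$. Indeed, suppose first that the word begins with $\bm\ell_iy$. If $y$ is a marker variable, then $y\in M_i$, since (O1) fails. If $y$ is undeclared, then $i(y)=i$. If $y$ is declared, then the next letter has colour $i$, since (O2) fails. Thus (T1) holds. For any other frame word, (T2) holds: either it contains an undeclared variable, or, since (O3) fails, it ends in $M_1$, is a guard, or is a code word of an atom of $B$.

Let $\tau$ be the window of $\theta(\bq)$. If all $x_e$ are declared, then $\tau\notin T_A$, and $\theta$ separates $\bq$ from $\bu$ when $F=T_A$.

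Otherwise let $x_{e_0}$ be the first undeclared variable among them, and let $\tau_e$ be the prefix of $\tau$ of length $e$. Since (O4) fails, for each $e$ with $e_0\leq e<s$ there is $i_e$ such that $\bu$ contains no word of $\bm x_1\cdots x_eM_{i_e}^{s-e}$. Put
\[
 F=T_A\setminus\Bigl(\{\tau\}\cup\bigcup_{e_0\leq e<s}\tau_eZ_{i_e}^{s-e}\Bigr).
\]
Every removed word contains junk. None is the window of a frame word of $\bu$, because $\bq\notin\bu$ and the letter $\theta(x_e)$ is assigned only to $x_e$.

It remains to check that $F$ is balanced, and only the prefixes $\delta$ of removed words need attention. If $\delta$ has no junk, it is split by Lemma~\ref{lem:balanced}. Otherwise $\delta=\tau_e\zeta$ with $e_0\leq e<s$ and $\zeta\in Z_{i_e}^*$. Its completions by $Z_{i_e}$ have been removed. Its completions by the other zone satisfy (T2) and have not been removed. So $\delta$ is split. Hence $F$ is principal, and $\theta$ separates $\bq$ from $\bu$. This contradicts Lemma~\ref{lem:linear} and proves (b).
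\end{proof}

\begin{proposition}\label{prop:nfb}
If the instance has a solution, then no variety $\calV$ between $\Var(\Pow(S))$ and $\Var(\Full{S})$ is finitely based.
\end{proposition}
\begin{proof}
Suppose that $\calV$ is finitely based, and take $k$ from Lemma~\ref{lem:nfb}. Let $B$ be given by Lemma~\ref{lem:post}(ii) with $t=s(k+1)$. Regard its points as data variables of colour $1$, give $m_p$ the colour of $\mu_p$, and put $Y=B\cup\{m_1,\ldots,m_r\}$. Call a frame word $\bm y_1\cdots y_s$ over $Y$ \emph{good} in either of the following cases.
\begin{itemize}[leftmargin=2em]
\item For some $i$ we have $y_1=\ell_i$, and either $y_2\in M_i$, or $y_2\in B$ and $y_3$ has colour $i$.
\item We have $y_1\notin\{\ell_1,\ell_2\}$, and the word ends in $M_1$, or is a guard, or is a code word of an atom true in $B$.
\end{itemize}
Let $L$ consist of all words of $Y^+$ except those having as a prefix a frame word that is not good.

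We claim that no $\bw\in Y^+\setminus L$ is a $k$-consequence of $L$. Let $\bv\subseteq L$ have at most $k$ elements. There is a nonempty induced substructure $B_0$ of $B$, of size at most $t$, containing all data variables in positions $r+1,\ldots,n$ of the words of $\bv\cup\{\bw\}$. Since $B_0\in\calK$, Lemma~\ref{lem:separation} gives a homomorphism $f:B_0\to A$ with $A\in\calA$. If the frame prefix of $\bw$ is a code word, its atom is false in $B_0$, and we choose $f$ to keep it false. Extend $f$ arbitrarily to all data variables and put
\[
 \theta(m_p)=(\mu_p,T_A),\qquad\theta(y)=((f(y),1,0),T_A).
\]
By (T1) and (T2), $\theta$ makes $\bw$ false, and it makes true each word of $\bv$ that has a frame prefix. The value of any other word of $\bv$ is not long or differs from $\theta(\bw)$ in its first $r$ letters. So $\theta$ separates $\bw$ from $\bv$, which proves the claim.

Let $\bu$ consist of $G$, the code words of all true atoms of $\In$, $\Out$ and $E_\iota$ in $B$, and the declarations
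\[
 \bm\ell_1y\,m_1^{s-2},\qquad\bm\ell_2y\,m_{s+1}^{s-2}\qquad(y\in B).
\]
These words are good, so $\bu\subseteq L$. By Lemma~\ref{lem:declaration}, a principal assignment making $\bu$ true would map the chain of $B$ to a chain in a member of $\calA$, which is impossible. Lemmas~\ref{lem:guards} and~\ref{lem:linear} therefore give $\Pow(S)\models\bm z_1\cdots z_s\preceq\bu$, where $z_1,\ldots,z_s$ are distinct new variables.

Substitute $m_{s+1}$ for every $z_i$, and let $\by$ be the product of all variables of $Y$. By~\eqref{eq:definite}, the inequality
\[
 \bm\,m_{s+1}^{s}\,\by\preceq\bu
\]
holds in $\Pow(S)$. By Lemma~\ref{lem:standard}(ii), it holds in $\Full{S}$, and hence in $\calV$. But $\bm m_{s+1}^s$ is not good, so the lower word is not in $L$. This contradicts Lemma~\ref{lem:nfb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The semigroup is provided by Lemma~\ref{lem:semigroup}, and (i) is Proposition~\ref{prop:fb}. In (ii), the variety $\calV$ is nonfinitely based by Proposition~\ref{prop:nfb}. It is locally finite, so its identities in at most $k$ variables are those of its finite $k$-generated free algebra. By Lemma~\ref{lem:standard}(iii), they follow from finitely many of them, and hence cannot form a basis.
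\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
The instances having a solution form a recursively enumerable set that is not recursive~\cite{post}. Its complement is therefore not recursively enumerable. Theorem~\ref{thm:main} reduces this complement to the set of tables with $\Full{S}$ finitely based, and also to the corresponding set for $\Pow(S)$.
\end{proof}

\section{Further remarks}\label{sec:further}
\subsection{Known sources of nonfinite bases}
Identity~\eqref{eq:definite} forces all subgroups of $S$ to be trivial. Moreover, $\Full{S}$ satisfies $x_1\cdots x_ny^2\approx x_1\cdots x_ny$. This identity fails in $S_7$, which has a multiplicative identity and an element $a$ with $a^2\ne a$. Hence $S_7\notin\Var(\Full{S})$, and the intervals in Theorem~\ref{thm:main}(ii) are not covered by~\cite{grsy,sg,wyw2,ys}.

\subsection{Sufficient conditions for a finite basis}
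Corollary~\ref{cor:undecidable} also rules out a complete list of checkable sufficient conditions. Take any recursively enumerable family of decidable conditions on a finite semigroup $S$, each of which implies that $\Full{S}$ is finitely based. The semigroups meeting at least one condition form a recursively enumerable set. By Theorem~\ref{thm:main}, there is therefore a finite semigroup, satisfying~\eqref{eq:definite} for some $n$, that meets none of the conditions although both its power semirings are finitely based.

\begin{thebibliography}{99}
\bibitem{d} I.~Dolinka, A class of inherently nonfinitely based semirings, \emph{Algebra Universalis} \textbf{60} (2009), 19--35.
\bibitem{dgv} I.~Dolinka, S.~V.~Gusev and M.~V.~Volkov, Semiring and involution identities of powers of inverse semigroups, arXiv:2309.11432.
\bibitem{grsy} Z.~Gao, M.~Ren, X.~Shao and M.~Yue, The finite basis problem for the power semirings of finite groups, arXiv:2608.15793.
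\bibitem{gv} S.~V.~Gusev and M.~V.~Volkov, Semiring and involution identities of power groups, arXiv:2206.08761.
\bibitem{j} M.~Jackson, Flat algebras and the translation of universal Horn logic to equational logic, \emph{J. Symbolic Logic} \textbf{73} (2008), 90--128.
\bibitem{jrz} M.~Jackson, M.~Ren and X.~Zhao, Nonfinitely based ai-semirings with finitely based semigroup reducts, \emph{J. Algebra} \textbf{611} (2022), 211--245.
\bibitem{mck} R.~McKenzie, Tarski's finite basis problem is undecidable, \emph{Internat. J. Algebra Comput.} \textbf{6} (1996), 49--104.
\bibitem{pol} L.~Pol\'ak, Syntactic semiring of a language, in \emph{Mathematical Foundations of Computer Science 2001}, Lecture Notes in Comput. Sci. 2136, Springer, 2001, 611--620.
\bibitem{post} E.~L.~Post, A variant of a recursively unsolvable problem, \emph{Bull. Amer. Math. Soc.} \textbf{52} (1946), 264--268.
\bibitem{ros} A.~L.~Rosenberg, On multi-head finite automata, \emph{IBM J. Res. Develop.} \textbf{10} (1966), 388--394.
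\bibitem{sg} X.~Shao and Z.~Gao, Nonfinitely based intervals of power semiring varieties, arXiv:2609.26019.
\bibitem{wyw} L.~Wang, Q.~Yin and A.~Wang, Finite bases for full power semirings of finite nilpotent semigroups, arXiv:2610.01329.
\bibitem{wyw2} L.~Wang, Q.~Yin and A.~Wang, The strong nonfinite basis property of $S_7$, arXiv:2610.13980.
\bibitem{wrz} Y.~Wu, M.~Ren and X.~Zhao, The additively idempotent semiring $S_7^0$ is nonfinitely based, \emph{Semigroup Forum} \textbf{108} (2024), 479--487.
\bibitem{yrg} M.~Yue, M.~Ren and Z.~Gao, Explicit equational bases for the power semirings of $S_7$, arXiv:2609.19957.
\bibitem{ys} M.~Yue and X.~Shao, Strong nonfinite basability of the three-element flat semiring $S_7$, arXiv:2610.14068.
\end{thebibliography}

\end{document}
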